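\documentclass[a4paper]{amsart}
\usepackage[textwidth=15cm,top=3cm,bottom=3cm,hcentering]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\Grav}{\mathcal{G}rav}
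\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\BBar}{\mathrm{Bar}^{(2)}}
\newcommand{\KD}{\mathfrak{D}}
\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator*{\colim}{colim}

\title[The operadic BTT theorem over an arbitrary base]{The operadic BTT theorem in all characteristics\\ and over ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an algebra over the framed little disks operad with homotopically trivial circle action has a quasi-abelian Lie algebra, over any commutative ring and with no bound on the arity. The same holds for the gravity algebra of its homotopy fixed points. Over a commutative ring spectrum, each of these two statements is true if and only if the ring is complex orientable. We deduce a divided power version of the non-commutative BTT theorem in positive characteristic.
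\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Bogomolov--Tian--Todorov (BTT) theorem, a compact Calabi--Yau manifold has unobstructed deformations. Behind this lies a statement about $BV$-algebras in characteristic zero: the degeneration condition forces the associated Lie algebra to be quasi-abelian (see \cite{Ter}, \cite{KKP}, and also \cite{BL}, \cite{Iac}). Cirici and Horel recast this statement for algebras over the framed little disks operad $FD_2$, where it makes sense over any field. They prove that in characteristic $p$ the Lie algebra is quasi-abelian \emph{up to arity $p-1$} \cite[Theorem 1.1]{CH}, and that \emph{in characteristic zero} the gravity algebra of homotopy fixed points is quasi-abelian \cite[Theorem 1.2]{CH}. We know of no stronger result in this generality.

In this note we remove both restrictions, and we determine exactly over which rings the two theorems hold. We write $T$ for the circle group $SO(2)$. An $FD_2$-algebra satisfies the \emph{degeneration condition} if the action of $T$ on its underlying module is homotopically trivial.

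\begin{theo}\label{main}
Let $R$ be a field of any characteristic, a commutative ring, or more generally a complex orientable commutative ring spectrum. Let $A$ be an $FD_2$-algebra over $R$ which satisfies the degeneration condition. Then:
\begin{enumerate}
\item the underlying Lie algebra of $A$ is quasi-abelian;
\item $A^{hT}$ is quasi-abelian, both as a gravity algebra and as a Lie algebra.
\end{enumerate}
\end{theo}

All the operads involved are defined over the sphere spectrum, so one would expect the orientation to be superfluous. It is not. Let $\Lie$ be the spectral Lie operad and let $\Mbar$ be the operad of stable curves of genus zero.

\begin{theo}\label{main2}
For a commutative ring spectrum $R$, the following are equivalent.
\begin{enumerate}
\item $R$ is complex orientable.
\item Every $FD_2$-algebra over $R$ satisfying the degeneration condition has a quasi-abelian underlying Lie algebra.
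\item For every such algebra $A$, the gravity algebra $A^{hT}$ is quasi-abelian.
\item The canonical map of operads $\Sigma^2\Lie\otimes R\to\Mbar\otimes R$ is null.
\end{enumerate}
\end{theo}

In particular the BTT theorem holds over $MU$ and $KU$, and fails over $\Sph$ and $KO$. The counterexamples are explicit, and their obstructions are the attaching maps of the cells of $\CP^\infty$. A statement valid over every $R$, under a stronger degeneration hypothesis, is given in Theorem \ref{general}.

In characteristic $p$, being quasi-abelian does not imply that the deformation functor is smooth (Remark \ref{notsmooth}). It does imply smoothness along divided power thickenings, a phenomenon known for Calabi--Yau varieties from \cite{Sch} and \cite{ESB}. See \cite{BT} for smoothness results for varieties under additional hypotheses. The deformation functor in the next statement is recalled in Section \ref{sec:nc}.

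\begin{theo}\label{main3}
Let $K$ be a field and let $A$ be an $FD_2$-algebra over $K$ which satisfies the degeneration condition. For every finite dimensional subspace $W\subset H^2(A)$, the tautological first-order deformation over $K\oplus W^\vee$ extends to a formal deformation over the divided power algebra $\Gamma(W^\vee)$.
\end{theo}

Our proof of Theorem \ref{main} uses no formality result. It follows the plan of Katzarkov, Kontsevich and Pantev \cite[Section 4.2]{KKP}, who compare $A$ with $A[[u]]$ and $A((u))$ and show that $A((u))$ is quasi-abelian. That last step is where characteristic zero is needed. We replace it by the vanishing of the Tate construction of the little disks operad in arities at least $2$, which was observed by Westerland \cite[Section 2.3]{Wes}.

\subsection*{Notations and conventions}
We work with $\infty$-categories. Throughout, $R$ is an $E_\infty$-ring spectrum, and ordinary rings are identified with their Eilenberg--MacLane spectra. For a space $X$ we write $X\otimes R$ for $\Sigma^\infty_+X\otimes R$. Operads have no operations of arity $0$, so algebras are non-unital. The initial operad is denoted by $I$, and $\circ_P$ is the derived relative composition product.

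The letter $\Vv$ stands for a category $\Fun(\Jj,\Mod_R)$ with the Day convolution, where $\Jj$ is a small symmetric monoidal $\infty$-category. The main case is $\Vv=\Mod_R$. Operads in spaces or spectra are viewed in $\Vv$ by tensoring with the unit. We write $\Vv^{BT}$ for the category of objects with a $T$-action and $c:\Vv\to\Vv^{BT}$ for the trivial action functor, whose right adjoint is $(-)^{hT}$. An object of $\Vv^{BT}$ is \emph{induced} if it has the form $T_+\otimes Z$. The tensor product of an induced object with any object is induced. Finally, $S^{\CC}$ is the representation sphere of the standard action of $T$ on $\CC$.

We use two standard facts about operads. First, $P$-algebra structures on $X$ correspond to operad maps $P\to\End(X)$ (see \cite{Hau}). Second, a lax symmetric monoidal functor takes an operad and an algebra over it to an operad and an algebra over it, naturally with respect to monoidal transformations.

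\section{The operads involved}\label{sec:operads}

The circle acts on the little disks operad $D_2$ by rotations, and $FD_2=D_2\rtimes T$. An $FD_2$-algebra in $\Vv$ is the same as a $D_2$-algebra in $\Vv^{BT}$ (see \cite{SW}). For $n\geq2$, the direction from the first point of a configuration to the second one gives an equivalence of $T$-spaces
\begin{equation}\label{free}
D_2(n)\simeq T\times\Mm_{0,n+1}.
\end{equation}
Hence $\Sigma^\infty_+D_2(n)$ is induced for $n\geq2$. By a theorem of Drummond-Cole \cite{DC}, the operad $\Mbar$, with $\Mbar(n)=\Mbar_{0,n+1}$ and $\Mbar(1)=*$, is the pushout of $*\leftarrow T\to FD_2$ in operads in spaces.

The spectral Lie operad $\Lie$ is the Koszul dual of the commutative operad $Com$ (see \cite{Ching}). For an operad $P$ in spectra with $T$-action, let $\Sigma^{-\CC}P$ be its desuspension by $S^\CC$. It is given in arity $n$ by $P(n)\otimes S^{-\CC^n/\CC}$, and $X\mapsto S^\CC\otimes X$ is an equivalence from $P$-algebras to $\Sigma^{-\CC}P$-algebras in $\Vv^{BT}$. Ching and Salvatore \cite[Theorem 1.1]{CS} prove that the Koszul dual of $\Sigma^\infty_+D_2$ is $O(2)$-equivariantly equivalent to $\Sigma^{-\CC}\Sigma^\infty_+D_2$.\footnote{They define the desuspension using an operad of spheres whose points are families $(x_i,t_i)_i$ of centres and radii. The formula $v\mapsto((v-x_i)/t_i)_i$ defines an equivariant map from this operad to the coendomorphism operad of $S^\CC$, which is stably an equivalence. So their desuspension is the one used here.} Dualizing $D_2\to Com$ therefore gives an \emph{equivariant} map of operads
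\begin{equation}\label{liemap}
c\,\Lie\longrightarrow\Sigma^{-\CC}\Sigma^\infty_+D_2.
\end{equation}
Forgetting the action and suspending twice, we get the map $\lambda:\Sigma^2\Lie\to\Sigma^\infty_+D_2$ of \cite[Section 2]{CH}. The \emph{underlying Lie algebra} of an $FD_2$-algebra $A$ is $\lambda^*A$. Equivalently, it is the $\Lie$-algebra $\Sigma^2A$.

The map \eqref{liemap} says more: $S^\CC\otimes A$ is a $\Lie$-algebra with an action of $T$ (compare \cite[Theorem A]{Knu}). So $(S^\CC\otimes A)^{hT}$ is a $\Lie$-algebra. A complex orientation of $R$ identifies it with $\Sigma^2A^{hT}$ (Lemma \ref{orient}), and this is the Lie structure meant in Theorem \ref{main}(2).

The gravity operad $\Grav$ is $(\Sigma^\infty_+D_2)^{hT}$ with its arity one part replaced by $\Sph$ (see \cite{Wes}). It comes with an equivariant map
\begin{equation}\label{gravmap}
c\,\Grav\longrightarrow\Sigma^\infty_+D_2,
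\end{equation}
so that $A$ is a $\Grav$-algebra with an action of $T$, and $A^{hT}$ is a $\Grav$-algebra.

We shall need a form of the Poincar\'e--Birkhoff--Witt theorem. Much more general statements are proved in \cite{Knu} and \cite{ABH}.

\begin{lemm}\label{pbw}
Let $L=\Sigma^2\Lie$. For every $n\geq 1$ and every point of $D_2(n)$, the composite
\[\Sph\to\Sigma^\infty_+D_2(n)\to(\Sigma^\infty_+D_2\circ_LI)(n)\]
is an equivalence.
\end{lemm}

\begin{proof}
Each $L(k)$ is a wedge of spheres of dimension $k-1$. So all the spectra involved are connective, and it suffices to compute integral homology. In homology, $\lambda$ is the usual inclusion of the shifted Lie operad into the Gerstenhaber operad. By \cite{Coh}, $H_*(D_2)$ is degreewise free and is isomorphic to $Com\circ H_*(L)$ as a right $H_*(L)$-module. The first page of the spectral sequence of the bar construction is thus the bar complex of a free right module. Its homology is $Com(n)=\mathbb Z$, in degree $0$, and it is generated by the class of a point.
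\end{proof}

\section{Quasi-abelian algebras}

An operad $P$ is \emph{reduced} if $I\to P$ is an equivalence in arity one. Truncation to arity one then gives an augmentation $P\to I$. Restriction along the augmentation is denoted by $V\mapsto V^\triv$, and this functor preserves limits. A map $P\to P'$ is \emph{null} if it factors through the augmentation. The next definition is that of \cite[Definition 3.1]{CH}.

\begin{defi}
An algebra $X$ over a reduced operad $P$ is \emph{quasi-abelian} if it is equivalent to some $V^\triv$, or equivalently if the map $P\to\End(X)$ is null.
\end{defi}

This property is preserved by restriction along any map of reduced operads. In particular, a quasi-abelian gravity algebra is quasi-abelian for every Lie structure obtained from it by restriction. The following lemma is an operadic version of \cite[Proposition 4.11]{KKP}.

\begin{lemm}\label{transfer}
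Let $P$ be a reduced operad and let $Y$ be a quasi-abelian $P$-algebra in $\Vv$.
\begin{enumerate}
\item Every map $V\to Y$ in $\Vv$ underlies a map of algebras $V^\triv\to Y$.
\item If a map of algebras $X\to Y$ has a retraction in $\Vv$, then $X$ is quasi-abelian.
\end{enumerate}
\end{lemm}

\begin{proof}
We may assume that $Y=W^\triv$, and then (1) is clear. For (2), let $V$ be the underlying object of $X$ and let $r:W\to V$ be a retraction. The composite of $X\to W^\triv$ with $r^\triv$ is a map of algebras $X\to V^\triv$ whose underlying map is the identity.
\end{proof}

\begin{lemm}\label{graded}
Let $X$ be a $P$-algebra in $\NN^n$-graded $R$-modules. If the $P$-algebra $\bigoplus_dX_d$ is quasi-abelian in $\Mod_R$, then $X$ is quasi-abelian as a graded algebra.
\end{lemm}

\begin{proof}
The left adjoint of $(-)^\triv$ is $X\mapsto I\circ_PX$. An algebra $X$ is quasi-abelian if and only if the unit $e:X\to I\circ_PX$ has a retraction as a map of underlying objects. Indeed, an equivalence $X\to V^\triv$ factors through $e$, and the converse is Lemma \ref{transfer}(2). The direct sum functor is symmetric monoidal and preserves colimits, so it commutes with $I\circ_P(-)$. If $r$ is a retraction of $\bigoplus_de_d$, then the $(d,d)$-component of $r$ is a retraction of $e_d$ for every $d$.
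\end{proof}

\section{Degeneration and the Tate construction}

\begin{defi}
An object of $\Vv^{BT}$ is \emph{degenerate} if it is equivalent to $cV$ for some $V\in\Vv$.
\end{defi}

Thus an $FD_2$-algebra satisfies the degeneration condition of \cite[Definition 4.1]{CH} exactly when its underlying object is degenerate. Let $a:S^0\to S^\CC$ be the inclusion, which sits in an equivariant cofiber sequence
\begin{equation}\label{euler}
T_+\to S^0\xrightarrow{a}S^\CC.
\end{equation}

\begin{lemm}\label{split}
Let $X\in\Vv^{BT}$.
\begin{enumerate}
\item $X$ is degenerate if and only if the forgetful map $X^{hT}\to X$ has a section in $\Vv$.
\item $S^\CC\otimes X$ is degenerate if and only if $a:X^{hT}\to(S^\CC\otimes X)^{hT}$ has a retraction in $\Vv$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $V$ be the underlying object of $X$. By adjunction, a section $V\to X^{hT}$ amounts to an equivariant map $cV\to X$ whose underlying map is the identity. This proves (1). For (2), map \eqref{euler} into $Y=S^\CC\otimes X$ and take fixed points. This gives a fiber sequence $X^{hT}\to Y^{hT}\to Y$, in which the first map is $a$ and the second is the forgetful map. The first has a retraction if and only if the second has a section.
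\end{proof}

\begin{lemm}\label{orient}
The ring $R$ is complex orientable if and only if $S^\CC\otimes R$ is degenerate in $\Mod_R^{BT}$. In that case $S^\CC\otimes X\simeq\Sigma^2X$ for all $X\in\Vv^{BT}$.
\end{lemm}

\begin{proof}
The reduced homotopy orbits of $S^\CC$ are $\CP^\infty$, with bottom cell $\CP^1$. So equivariant $R$-linear maps $S^\CC\otimes R\to c\,\Sigma^2R$ correspond to classes in $\widetilde R^2(\CP^\infty)$. Such a map is an equivalence exactly when the class restricts to a unit in $\widetilde R^2(\CP^1)=\pi_0R$.
\end{proof}

The Tate construction is defined by the cofiber sequence $\Sigma X_{hT}\to X^{hT}\to X^{tT}$. It vanishes on induced objects, and $(-)^{hT}\to(-)^{tT}$ is a transformation of lax symmetric monoidal functors. For spectra this is \cite[Theorem I.4.1 and Corollary I.4.3]{NS}. It passes to $R$-modules by restricting scalars along $R\to R^{hT}\to R^{tT}$. It then passes to $\Vv$, where everything is computed objectwise, because Day convolution is functorial in lax symmetric monoidal functors \cite[Section 2.2.6]{HA}.

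\begin{prop}\label{retract}
Suppose that $X$ and $S^\CC\otimes X$ are degenerate. Then $X_k=S^{k\CC}\otimes X$ is degenerate for all $k\geq0$, and $X^{hT}\to X^{tT}$ has a retraction in $\Vv$.
\end{prop}

\begin{proof}
Let $V$ be the underlying object of $X$. The hypotheses give $X\simeq cV$ and $S^\CC\otimes cV\simeq c\,\Sigma^2V$. By induction $X_k\simeq c\,\Sigma^{2k}V$.

The maps $a:X_k\to X_{k+1}$ have induced fibers, so they are equivalences on Tate constructions. They are null on underlying objects, so $\colim_kX_k=0$ and hence $\colim_k(X_k)_{hT}=0$. It follows that $X^{hT}\to X^{tT}$ is identified with the map $X_0^{hT}\to\colim_kX_k^{hT}$.

By Lemma \ref{split}(2), every transition map in this colimit has a retraction. We can therefore choose inductively maps $r_k:X_k^{hT}\to X_0^{hT}$, with $r_0=\mathrm{id}$, and homotopies $r_{k+1}a\simeq r_k$. They define a map out of the colimit, which is the required retraction.
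\end{proof}

\section{Proof of the BTT theorem}

The Lie and gravity cases are both instances of the next proposition.

\begin{prop}\label{key}
Let $P$ be a reduced operad in spectra. Let $Q$ be an operad in spectra with $T$-action such that $Q(n)$ is induced for $n\geq2$, and let $f:cP\to Q$ be an equivariant map of operads. Let $X$ be a $Q$-algebra in $\Vv^{BT}$, with underlying object $V\in\Vv$. If $X$ and $S^\CC\otimes X$ are degenerate, then
\[f^*X\simeq c(V^\triv)\]
as $P$-algebras with $T$-action.
\end{prop}

\begin{proof}
We view $P$ and $Q$ as operads in $\Vv$ and $\Vv^{BT}$. By lax monoidality, $X^{hT}$ is a $Q^{hT}$-algebra and $X^{tT}$ is a $Q^{tT}$-algebra, and $X^{hT}\to X^{tT}$ is compatible with $Q^{hT}\to Q^{tT}$. The map $f$ is adjoint to a map $P\to Q^{hT}$. Restricting along it, we obtain a map of $P$-algebras
\[X^{hT}\longrightarrow X^{tT}.\]

Since $Q(n)$ is induced for $n\geq2$, the operad $Q^{tT}$ is concentrated in arity one. By naturality of truncation, $P\to Q^{tT}$ factors through the arity one truncation of $P$, which is $I$. Hence the $P$-algebra $X^{tT}$ is quasi-abelian. Proposition \ref{retract} and Lemma \ref{transfer}(2) now show that $X^{hT}$ is quasi-abelian.

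By Lemma \ref{split}(1), the forgetful map has a section $s:V\to X^{hT}$. By Lemma \ref{transfer}(1), $s$ underlies a map of $P$-algebras $V^\triv\to X^{hT}$. Its adjoint is an equivariant map of $P$-algebras $c(V^\triv)\to f^*X$ whose underlying map is the identity of $V$. This map is an equivalence.
\end{proof}

\begin{theo}\label{general}
Let $R$ be any commutative ring spectrum and let $A$ be an $FD_2$-algebra in $\Vv$. Suppose that $A$ and $S^\CC\otimes A$ are both degenerate. Then the $\Lie$-algebra $S^\CC\otimes A$ and the $\Grav$-algebra $A$ are $T$-equivariantly equivalent to trivial algebras with trivial action.
\end{theo}

\begin{proof}
By Proposition \ref{retract}, $S^{2\CC}\otimes A$ is also degenerate. By \eqref{free}, the targets of \eqref{liemap} and \eqref{gravmap} are induced in arities at least $2$. We apply Proposition \ref{key} to \eqref{liemap} with $X=S^\CC\otimes A$, and to \eqref{gravmap} with $X=A$.
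\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{orient}, $S^\CC\otimes A\simeq\Sigma^2A$ is degenerate, so Theorem \ref{general} applies. Forgetting the action gives (1). Taking homotopy fixed points gives (2), since $(-)^\triv$ preserves limits.
\end{proof}

This proof works in any $\Vv$. In particular it applies to a universal algebra, which yields a statement about operads.

\begin{coro}\label{null}
If $R$ is complex orientable, the composite
\[\Sigma^2\Lie\otimes R\to FD_2\otimes R\to\Mbar\otimes R\]
is null.
\end{coro}

\begin{proof}
Let $\Jj$ be the opposite of the symmetric monoidal envelope of $\Mbar$. The $R$-linear Yoneda embedding $\Jj^{op}\to\Vv$ is symmetric monoidal \cite[Section 4.8.1]{HA}, so it sends the tautological $\Mbar$-algebra to an $\Mbar$-algebra $E$ in $\Vv$. By the Yoneda lemma, the $R$-module of maps $E^{\otimes n}\to E$ is $\Mbar(n)\otimes R$. In other words, the classifying map $\Mbar\otimes R\to\End(E)$ is an equivalence. As an $FD_2$-algebra, $E$ is degenerate, because $T$ acts through $\Mbar(1)=*$. Its underlying Lie algebra is therefore quasi-abelian, which means that $\Sigma^2\Lie\otimes R\to\End(E)$ is null.
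\end{proof}

Over an ordinary ring one can say more. The following extends \cite[Proposition 5.3]{CH} to all arities, using a dimension count in place of parity.

\begin{prop}\label{contractible}
If $R$ is an ordinary commutative ring, the space of maps of operads $\Sigma^2\Lie\otimes R\to\Mbar\otimes R$ is contractible.
\end{prop}

\begin{proof}
The operad $\Lie$ is the cobar construction of the cocommutative cooperad. So $\Sigma^2\Lie$ is the colimit of a sequence $I=P_1\to P_2\to\cdots$, in which $P_n$ is obtained by attaching a cell along a $\Sigma_n$-equivariant map $S^{2n-4}\to P_{n-1}(n)$, for a certain action on the sphere. Put $O=\Mbar\otimes R$. The restriction $\Map(P_n,O)\to\Map(P_{n-1},O)$ is a base change of
\[*\longrightarrow\Map(S^{2n-4},O(n))^{h\Sigma_n}.\]
The manifold $\Mbar_{0,n+1}$ has real dimension $2n-4$, so $O(n)$ has no homotopy above that degree and the space on the right is discrete. Each restriction map is thus an inclusion of components. The limit of the tower is therefore empty or contractible, and it contains the null map.
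\end{proof}

Together with Drummond-Cole's pushout, this gives a second proof of Theorem \ref{main}(1) for ordinary rings. The count does not apply to the gravity operad, nor to rings such as $MU$.

\section{The orientation is necessary}

We now construct the algebras which detect complex orientability. We replace $D_2$ by the Fulton--MacPherson operad $F$, which is equivalent to it as an operad with $T$-action (see \cite{Sal}, \cite{CS}).

For a finite set $J$ with at least two elements, let $Z(J)$ be the space of non-constant maps $J\to\CC$ modulo translations and positive dilations. It is a sphere of dimension $2|J|-3$, and $Z(J)/T=\CP^{|J|-2}$. The space $F(J)$ is a compact manifold with corners whose interior is the subspace of injective maps in $Z(J)$. Its points are rooted trees with vertices labelled by interior points, and composition is grafting. In arity one, $F$ is a point. The inclusion of the interior extends to a continuous equivariant map $\kappa:F(J)\to Z(J)$, which only remembers the configuration at the root. Thus, for a surjection $q:J'\to J$ and points $x\in F(J)$ and $y_j\in F(q^{-1}(j))$, we have
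\begin{equation}\label{kappa}
\kappa\big(x\circ(y_j)_{j\in J}\big)=\kappa(x)\circ q.
\end{equation}

Fix $n\geq3$, put $N=\{1,\dots,n\}$, and identify the subsets of $N$ with their indicator vectors in $\NN^n$. Given a map $g:Z(N)\to C$, we define an $\NN^n$-graded pointed space $Y^g$ by
\[Y^g_S=S^0\ \text{ for }\varnothing\neq S\subsetneq N,\qquad Y^g_N=C_+,\qquad Y^g_d=*\ \text{ otherwise.}\]
Let $x\in F(J)$ with $|J|\geq2$. Let $(S_j)_{j\in J}$ be pairwise disjoint non-empty subsets with union $S$, and let $q:S\to J$ send $S_j$ to $j$. We let $x$ send the non-base points of the $Y^g_{S_j}$ to the non-base point of $Y^g_S$ if $S\neq N$, and to $g(\kappa(x)\circ q)\in C$ if $S=N$. All other operations of arity at least two are constant. By \eqref{kappa}, this makes $Y^g$ an $F$-algebra. We write $A^g$ for the graded algebra $\Sigma^\infty Y^g\otimes R$.

Now take for $g$ the Hopf map
\[h:Z(N)=S^{2n-3}\longrightarrow\CP^{n-2}.\]
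Since $h$ is $T$-invariant, the structure maps of $Y^h$ are equivariant for the trivial action on $Y^h$. Hence $A^h$ is an $FD_2$-algebra satisfying the degeneration condition. (The map $h\kappa$ factors through Kapranov's map $\Mbar_{0,n+1}\to\CP^{n-2}$ of \cite{Kap}.)

Let $\overline F$ be the right $F$-module obtained by removing the arity one part of $F$. For a graded $F$-algebra $X$ we put $\Dec(X)=\overline F\circ_FX$. This comes with a natural map $\Dec(X)\to X$. If $X_0=0$, the terms of the bar construction computing $\Dec(X)_N$ only involve the $X_S$ with $\varnothing\neq S\subsetneq N$. So a map between such algebras which is an equivalence in these degrees induces an equivalence on $\Dec(-)_N$.

\begin{lemm}\label{dec}
The map $\Dec(A^h)_N\to A^h_N$ is equivalent to $h\otimes R:Z(N)\otimes R\to\CP^{n-2}\otimes R$.
\end{lemm}

\begin{proof}
Let $Y=Y^{\mathrm{id}}$. The map of algebras $Y\to Y^h$ is $h$ in degree $N$ and an isomorphism in the other degrees. So it suffices to show that $(\overline F\circ_FY)_N\to Z(N)_+$ is a stable equivalence.

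Let $Z_k\subset Z(N)$ be the subspace of maps taking at most $k$ values. Let $M_k\subset\overline F$ be the right submodule of trees whose root has at most $k$ inputs. In each arity it is a union of closed faces. The map above restricts to maps
\[(M_k\circ_FY)_N\longrightarrow(Z_k)_+.\]
Both $M_1$ and $Z_1$ are empty, and for $k=n$ we recover the original map.

Cutting a tree just above its root shows that $M_k/M_{k-1}$ is the free right $F$-module on the pointed $\Sigma_k$-space $F(k)/\partial F(k)$. Therefore the map induced on successive cofibers is
\[\bigvee_{\pi}F(\pi)/\partial F(\pi)\longrightarrow Z_k/Z_{k-1},\]
where $\pi$ runs over the partitions of $N$ into $k$ blocks. The map $\kappa$ identifies the interior of $F(\pi)$ with the set of points of $Z(N)$ whose fibers are the blocks of $\pi$. So the displayed map is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism. We conclude by induction on $k$.
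\end{proof}

\begin{prop}\label{hopf}
If the underlying Lie algebra of $\bigoplus_dA^h_d$ is quasi-abelian, then the map of reduced suspension spectra $\Sigma^\infty S^{2n-3}\to\Sigma^\infty\CP^{n-2}$ induced by $h$ becomes null after tensoring with $R$.
\end{prop}

\begin{proof}
Let $V\subset A^h$ be the sum of the components of degrees $\{1\},\dots,\{n\}$. By Lemmas \ref{graded} and \ref{transfer}(1), the inclusion of $V$ underlies a map of graded Lie algebras $V^\triv\to\lambda^*A^h$. Let $\lambda_!$ be the left adjoint of $\lambda^*$. We obtain a map of graded $F$-algebras
\[\phi:U=\lambda_!(V^\triv)=(\Sigma^\infty_+F\circ_{\Sigma^2\Lie}I)\circ V\longrightarrow A^h\]
which extends the inclusion of $V$.

We have $U_0=0$. By Lemma \ref{pbw}, for every non-empty $S\subset N$ the module $U_S$ is free of rank one, on the class obtained by applying a point of $F(S)$ to the generators of $V$. The map $\phi$ sends this class to the result of the same operation in $A^h$. Hence $\phi_S$ is an equivalence for $S\neq N$, and $\phi_N:R\to\CP^{n-2}\otimes R$ is induced by the inclusion of a point. Now consider the commutative square
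\[
\xymatrix{
\Dec(U)_N\ar[r]\ar[d]_{\simeq}&U_N\simeq R\ar[d]^{\phi_N}\\
\Dec(A^h)_N\ar[r]&A^h_N.
}
\]
By Lemma \ref{dec}, it shows that $h\otimes R$ factors through the inclusion of a point. So $h\otimes R$ becomes null when composed with the projection onto $\Sigma^\infty\CP^{n-2}\otimes R$. The reduced map is a retract of this composite, so it is null too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Condition (1) implies (2) and (3) by Theorem \ref{main}, and it implies (4) by Corollary \ref{null}.

$(4)\Rightarrow(2)$. We argue as in \cite[Theorem 4.3]{CH}. If $A$ is degenerate, Drummond-Cole's pushout shows that $FD_2\to\End(A)$ factors through $\Mbar$. By (4), its restriction to $\Sigma^2\Lie\otimes R$ is then null.

$(2)\Rightarrow(1)$. The Hopf map $h$ is the attaching map of the top cell of $\CP^{n-1}$. By Proposition \ref{hopf}, it is zero in reduced $R$-cohomology, so $\widetilde R^2(\CP^{n-1})\to\widetilde R^2(\CP^{n-2})$ is surjective for every $n\geq3$. The unit in $\widetilde R^2(\CP^1)$ therefore extends compatibly to all $\CP^m$. By the Milnor exact sequence it extends to $\CP^\infty$.

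$(3)\Rightarrow(1)$. Take $A=R$, viewed as an $FD_2$-algebra through $FD_2\to Com$. By (3), the binary structure map of the gravity algebra $R^{hT}$ is null. Evaluate it on $1\otimes1$. Since $D_2(2)\simeq T$, the result is the map $(T_+\otimes R)^{hT}\to R^{hT}$ induced by the first map in \eqref{euler}. As this map is null, $a:R^{hT}\to(S^\CC\otimes R)^{hT}$ has a retraction. By Lemmas \ref{split}(2) and \ref{orient}, $R$ is complex orientable.
\end{proof}

\begin{rema}
For $n=3$ and $R=\Sph$, the algebra $A^h$ has underlying spectrum $\Sph^{\oplus7}\oplus\Sigma^2\Sph$, and the obstruction is $\eta$. Requiring units would not change Theorem \ref{main2}: by Lemma \ref{transfer}(2), if $R\oplus A^h$ is quasi-abelian then so is $A^h$.
\end{rema}

\section{The non-commutative BTT theorem in any characteristic}\label{sec:nc}

In this section $K$ is a field, and we write $E_2$-algebra for a unital $D_2$-algebra over $K$. Let $\KD$ be the Koszul duality functor on augmented $E_2$-algebras. Following \cite[Section 4]{DAGX}, the deformation functor of a non-unital $D_2$-algebra $A$ sends an augmented Artinian algebra $B$ to the space of augmented maps
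\[\Def_A(B)=\Map(\KD B,K\oplus A).\]
For $W$ finite dimensional, $\KD(K\oplus W^\vee)$ is free on $\Sigma^{-2}W$, so that $\pi_0\Def_A(K\oplus W^\vee)=\mathrm{Hom}(W,H^2(A))$. Put $B_m=\Gamma(W^\vee)/\Gamma^{>m}(W^\vee)$. Theorem \ref{main3} asserts that the inclusion $W\subset H^2(A)$, viewed in $\Def_A(B_1)$, lifts to $\lim_m\Def_A(B_m)$.

We use the following known facts about an augmented $E_2$-algebra $S$ with augmentation ideal $\overline S$. The bar construction is compatible with weight gradings.
\begin{enumerate}
\item[(a)] The functor $\BBar$ is symmetric monoidal, and $\KD S$ is the linear dual of the $E_2$-coalgebra $\BBar S$ \cite[Sections 5.2.3 and 5.2.5]{HA}.
\item[(b)] There is an equivalence $\BBar S\simeq K\oplus\Sigma^2(I\circ_{D_2}\overline S)$. Moreover, $\BBar$ takes the free $E_3$-algebra on $V$ to the free $E_1$-algebra on $\Sigma^2V$ (see \cite[Section 13]{GKRW} and \cite[Section 1]{ABH}).
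\item[(c)] If the homology of $\overline S$ is degreewise finite dimensional and lies in homological degrees $\leq-2$, then $S\to\KD\KD S$ is an equivalence \cite[Theorem 4.4.5]{DAGX}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $x_1,\dots,x_r$ be a basis of $W$ and put $V=\Sigma^{-2}W$. By Theorem \ref{main} and Lemma \ref{transfer}(1), the map $V\to A$ extends to a map of $D_2$-algebras $\lambda_!(V^\triv)\to A$. The map $D_2\to Com$ factors through $\Mbar$, so its composite with $\lambda$ is null over $K$ by Corollary \ref{null}. This gives a map of left $D_2$-modules $(\Sigma^\infty_+D_2\circ_{\Sigma^2\Lie}I)\otimes K\to Com\otimes K$, which is an equivalence by Lemma \ref{pbw}. Thus $\lambda_!(V^\triv)$ is the free non-unital $E_\infty$-algebra on $V$. We obtain a map of augmented $E_2$-algebras
\[S:=\bigotimes_{i=1}^r\mathrm{Free}_{E_3}(x_i)\longrightarrow\bigotimes_{i=1}^r\mathrm{Free}_{E_\infty}(x_i)\longrightarrow K\oplus A\]
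which extends $V\to A$.

Grade $S$ by giving weight one to each $x_i$. By (a) and (b), $\BBar S$ is a bialgebra with underlying algebra $K[y_1,\dots,y_r]$, where the $y_i$ have degree $0$ and weight one. The $y_i$ are primitive for weight reasons. So the weightwise dual of this coalgebra is $\Gamma(W^\vee)$.

We now build graded $E_2$-algebras $K=S_0\to S_1\to\cdots$ over $S$, such that $S_m\to S$ is an equivalence in weights $\leq m$. Let $C_m$ be the cofiber of $S_{m-1}\to S$ in weight $m$. We obtain $S_m$ by attaching $C_m$ to $S_{m-1}$ as cells of weight $m$. By (b), $\BBar S_m$ vanishes in weights $>m$, and its weight $m$ part is $\Sigma^2C_m$. It also agrees with $\BBar S$ in weights $\leq m$. Hence $\KD S_m\simeq B_m$, compatibly in $m$, and $S_m$ has finitely many cells, all of degree $-2$.

The cell filtration of $S_m$ is finite in each weight. Its associated graded is a free $E_2$-algebra on finitely many generators of degree $-2$. The space $D_2(k)/\Sigma_k$ is equivalent to a finite complex of dimension $k-1$. So the part of this free algebra of length $k\geq1$ has finite dimensional homology, in degrees between $-2k$ and $-k-1$. Therefore (c) applies and gives $S_m\simeq\KD B_m$, compatibly in $m$. The composites $S_m\to S\to K\oplus A$ define a point of $\lim_m\Def_A(B_m)$. Since $S_1$ is free on $V$, this point lifts the tautological class.
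\end{proof}

\begin{rema}\label{notsmooth}
The divided powers cannot be dropped. Let $A$ be the reduced $\FF_p$-cochains of the Moore space $X=S^2\cup_pe^3$. This is an $E_\infty$-algebra, hence a degenerate $FD_2$-algebra. For a commutative Artinian algebra $B$, the space $\Def_{\FF_p}(B)$ is the space of gerbes $K(1+\mathfrak m_B,2)$. Since $\Def$ preserves limits of algebras, we get
\[\pi_0\Def_A(B)=\widetilde H^2(X;1+\mathfrak m_B)=\{b\in1+\mathfrak m_B\mid b^p=1\}.\]
The first-order deformation $1+t$ does not extend to $\FF_p[t]/(t^{p+1})$. Over the divided power algebra it extends to $\sum_i\gamma_i(t)$.
\end{rema}

Finally, let $\Cc$ be a smooth and proper dg category over $K$ with a Calabi--Yau structure of dimension $d$. By Brav and Rozenblyum \cite{BR}, the Hochschild cochain complex $\CH^*(\Cc)$ is an $FD_2$-algebra. Its circle action is the one transported from $\CH_*(\Cc)[-d]$. Its deformation functor is the formal moduli problem attached to $\Cc$ in \cite[Section 5.3]{DAGX}. For the characteristic zero case of the next theorem, see \cite{KKP}, \cite{Iwa}, \cite{Tu} and \cite{CH}.

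\begin{theo}
Let $\Cc$ be a smooth and proper Calabi--Yau dg category of dimension $d$ over a field $K$, whose Hodge-to-de Rham spectral sequence degenerates. Then:
\begin{enumerate}
\item $\CH^*(\Cc)$ is quasi-abelian as a $\Sigma^2\Lie$-algebra;
\item the negative cyclic complex $\CH_*(\Cc)^{hT}[-d]$ is quasi-abelian as a gravity algebra and as a $\Sigma^2\Lie$-algebra;
\item the tautological first-order deformation extends over $\Gamma(HH^2(\Cc)^\vee)$.
\end{enumerate}
The degeneration hypothesis holds if $K$ is perfect of characteristic $p$, $\Cc$ lifts to a smooth and proper dg category over $W_2(K)$, and $HH_i(\Cc)=0$ for $|i|>p$.
\end{theo}

\begin{proof}
Over a field, the degeneration of the spectral sequence is equivalent to the triviality of the circle action on $\CH_*(\Cc)$ \cite[Section 3]{Mat}. So Theorems \ref{main} and \ref{main3} apply. The last assertion is Mathew's form of Kaledin's degeneration theorem \cite[Theorem 1.2]{Mat}.
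\end{proof}

\end{document}
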